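# Linear equations with ordered data: a short proof with polynomial reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofman and Lasota proved that nonnegative-integer solvability of linear equations with ordered data is equivalent to reachability in vector addition systems, up to an exponential blowup. We give a short, self-contained proof by two direct reductions, both running in polynomial time. We also give a short proof of their second theorem, that solvability over $\mathbb Z$, $\mathbb Q$ and $\mathbb Q_+$ is decidable in polynomial time.

## 1. Introduction

### The problems

The data domain is a countable dense linear order without endpoints, which we take to be $(\mathbb Q,<)$. A *data vector* is a finitely supported function $v:\mathbb Q\to\mathbb Z^d$. A *copy* of $v$ is a data vector $v\circ\rho$, where $\rho$ is an order automorphism of $\mathbb Q$. Write $\mathbb Q_+$ for the nonnegative rationals. For $X\in\{\mathbb N,\mathbb Z,\mathbb Q,\mathbb Q_+\}$, consider the following problem.

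> **$X$-Sum.** Given a finite set $V$ of data vectors and a data vector $t$, is $t$ an *$X$-sum*, that is, a finite linear combination of copies of members of $V$ with coefficients in $X$?

The empty sum is allowed. $\mathbb N$-Sum is the permutation sum problem of Hofman and Lasota [HL].

A *vector addition system* (VAS) is a finite set $A\subseteq\mathbb Z^d$ of transitions. A *run* is a sequence $c_0,\dots,c_m\in\mathbb N^d$ with $c_j-c_{j-1}\in A$ for $1\le j\le m$. *VAS reachability* asks, given $A$ and $s,f\in\mathbb N^d$, whether some run leads from $s$ to $f$. In all problems, numbers are written in binary.

### Previous results

The main theorem of [HL] states that $\mathbb N$-Sum and VAS reachability are inter-reducible with an exponential blowup. Both reductions given there are exponential.

- The reduction from VAS reachability lists all the ways of spreading a transition over data values.
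- The reduction to VAS reachability passes through zero-extensions of matrices, a decomposition lemma for histograms, and multihistograms. It then cites exponential bounds on the generators of solution sets of linear Diophantine systems, and uses them to split the columns of a multihistogram into bounded ones. The resulting VAS has a transition for each bounded column.

The second theorem of [HL] states that $X$-Sum is in polynomial time for $X\in\{\mathbb Z,\mathbb Q,\mathbb Q_+\}$.

I know of no other proof of the main theorem. The later papers [HR, GHL] concern unordered data. The recent preprint [GKL] studies the related problem of integer reachability in data VASS. I have not had access to its full text, so my comparisons are with [HL].

### What is new

**Theorem 1.** *$\mathbb N$-Sum and VAS reachability are equivalent under polynomial-time many-one reductions.*

This implies the main theorem of [HL] and removes the blowup in both directions. The whole proof is in Sections 2 and 3 and uses no external result. Each direction rests on one change.

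- **From a VAS to equations.** Idle generators carry tokens forward to later data values. Each transition then needs just one generator, and nothing has to be spread.
- **From equations to a VAS.** The VAS adds the contributions at a data value one at a time. We therefore need to bound only their running sum, and not their number. Histograms, Diophantine bounds and column splitting are replaced by a short rounding argument.

Section 4, which is independent of Theorem 1, reproves the second theorem of [HL]. Its new ingredient is an averaging argument that replaces their homogeneous linear Petri nets.

### Notation

For $a\in\mathbb Z^d$ and $\alpha\in\mathbb Q$, let $a[\alpha]$ be the data vector with value $a$ at $\alpha$ and $0$ elsewhere. A *copy of a word* $a_1\cdots a_k$, with letters $a_i\in\mathbb Z^d$, is a data vector

$$a_1[\alpha_1]+\dots+a_k[\alpha_k],\qquad \alpha_1<\dots<\alpha_k .$$

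Inserting or deleting zero letters does not change the set of copies of a word.

The *word of* a data vector lists its nonzero values from left to right. Every increasing bijection between finite subsets of $\mathbb Q$ extends piecewise linearly to an automorphism. Hence a data vector and its word have the same copies. We may therefore present an instance of $X$-Sum as $(W,t)$, where $W$ is a finite set of words.

## 2. From VAS reachability to $\mathbb N$-Sum

As in [HL], data values represent time, and a transition consumes strictly before it produces.

Let $(A,s,f)$ be given. For $a\in A$ put $a^+=\max(a,0)$ and $a^-=\max(-a,0)$, coordinatewise. Let $e_1,\dots,e_d$ be the unit vectors. Define a set of two-letter words and a target by

$$W=\{(-a^-)(a^+): a\in A\}\ \cup\ \{(-e_i)(e_i):1\le i\le d\},\qquad t=-s[0]+f[1].$$

This takes polynomial time.

**Proposition 2.** *There is a run from $s$ to $f$ if and only if $t$ is an $\mathbb N$-sum of $W$.*

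*Proof.* ($\Rightarrow$) Consider a step from $c$ to $c'=c+a$. The vector $r=c-a^-=c'-a^+=\min(c,c')$ is nonnegative. So for any $\alpha<\beta$,

$$-c[\alpha]+c'[\beta]=\bigl(-a^-[\alpha]+a^+[\beta]\bigr)+\sum_i r(i)\bigl(-e_i[\alpha]+e_i[\beta]\bigr)$$

is an $\mathbb N$-sum. In a run with $m\ge1$ steps, take $\alpha=(j-1)/m$ and $\beta=j/m$ for the $j$-th step. The resulting vectors telescope to $t$. If $m=0$, then $t=\sum_i s(i)(-e_i[0]+e_i[1])$.

($\Leftarrow$) Write $t$ as a sum of copies,

$$t=\sum_{j=1}^m\bigl(-p_j[\alpha_j]+q_j[\beta_j]\bigr),\qquad p_j,q_j\ge0,\quad \alpha_j<\beta_j,$$

numbered so that $\alpha_1\le\dots\le\alpha_m$. Put $c_j=s+\sum_{i\le j}(q_i-p_i)$. Then $c_0=s$, and summing the equation over all data gives $c_m=f$.

If $\beta_i\le\alpha_j$ then $i<j$, and if $i\le j$ then $\alpha_i\le\alpha_j$. Therefore, for $j\ge1$,

$$c_j\ \ge\ s+\sum_{i:\,\beta_i\le\alpha_j}q_i-\sum_{i:\,\alpha_i\le\alpha_j}p_i\ =\ s+\sum_{\gamma\le\alpha_j}t(\gamma).$$

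The right-hand side is $s$, $0$ or $f$, so $c_j\ge0$. Each difference $c_j-c_{j-1}$ is in $A$ or is zero. Dropping the zero steps leaves a run. ∎

## 3. From $\mathbb N$-Sum to VAS reachability

Let $(W,t)$ be given, and let $u$ be the word of $-t$. Automorphisms preserve $\mathbb N$-sums, so $t$ is an $\mathbb N$-sum if and only if

$$\text{one copy of }u\text{ and finitely many copies of words of }W\text{ add up to }0. \tag{$*$}$$

Let $\Sigma$ be the set of letters occurring in $u$ or in $W$, and put $B=\sum_{a\in\Sigma}\|a\|_\infty$.

**Lemma 3.** *Every finite multiset of letters from $\Sigma$ with sum $0$ can be ordered so that all partial sums lie in $[-B,B]^d$.*

*Proof.* If $a$ occurs $n_a$ times, give its occurrences the labels $1/n_a,2/n_a,\dots,1$. Sort all occurrences by label, breaking ties arbitrarily. A prefix ending with label $\tau$ contains $k_a$ occurrences of $a$, where $\tau n_a-1\le k_a\le\tau n_a$. Since $\sum_a n_a a=0$, the sum of this prefix equals $\sum_a(k_a-\tau n_a)a$, which has norm at most $B$. ∎

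This is a weak form of the Steinitz lemma. Rounding along a segment in this way is familiar from Pottier's work on Diophantine systems [P]. The construction below also uses the standard trick of testing a bounded counter by keeping its complement.

### The VAS

The VAS has $2d$ *shared counters*, with initial value $b=(B,\dots,B)\in\mathbb N^{2d}$. With a word $w=a_1\cdots a_k$ associate a *program* of $3k$ instructions, each a vector to be added to the shared counters:

$$(a_1,-a_1),\ -b,\ +b,\quad (a_2,-a_2),\ -b,\ +b,\quad\dots,\quad (a_k,-a_k),\ -b,\ +b .$$

Call the three kinds of instruction *emit $a_i$*, *test* and *restore*. The VAS runs the program of $u$ once, interleaved with any number of executions of the programs of words in $W$.

Formally, $u$ and each $w\in W$ have their own *location counters* $(w,0),\dots,(w,3|w|)$. We treat $u$ as distinct from all members of $W$. The transitions are as follows.

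- For the $j$-th instruction of each program $w$: subtract $1$ from $(w,j-1)$, add $1$ to $(w,j)$, and add the instruction to the shared counters.
- For each $w\in W$, but not for $u$: one transition adds $1$ to $(w,0)$, and another subtracts $1$ from $(w,3|w|)$.

The source and the target both have $b$ in the shared counters. The source has $1$ in $(u,0)$, the target has $1$ in $(u,3|u|)$, and all their other entries are $0$. This instance is computable in polynomial time.

Regard the units in the location counters as tokens. In a run from source to target, each token executes its entire program in order, and exactly one token belongs to $u$.

**Proposition 4.** *The target is reachable from the source if and only if $(*)$ holds.*

*Proof.* ($\Leftarrow$) Take one token for each copy in $(*)$, creating those for $W$ at the start. Go through the data values used by the copies in increasing order.

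The letters placed at the current value sum to $0$, and each copy supplies at most one of them. Let the corresponding tokens emit these letters in the order given by Lemma 3. The shared counters stay nonnegative and return to $b$. Then let each of these tokens in turn test and restore.

After the last data value, all programs are finished. Deleting the tokens for $W$ gives the target.

($\Rightarrow$) At any moment of the run, let $z$ be the sum of all letters emitted so far. Let $h$ be the number of tokens that are between a test and the following restore. The shared counters then hold

$$(z,-z)+(1-h)\,b .$$

Just after a test we have $h\ge1$, so nonnegativity gives $z\ge0$ and $-z\ge0$. Thus $z=0$ at every test.

Place each emitted letter at the data value $j$, where $j$ is the number of tests performed before it in the whole run. A token tests after each of its letters, so its letters receive strictly increasing data values and form a copy of its word.

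The letters placed at $j$ are those emitted between test $j$ (or the start, if $j=0$) and test $j+1$. No letter is emitted after the last test. Since $z=0$ at the start and at every test, the letters at each data value sum to $0$. This is $(*)$. ∎

Propositions 2 and 4 prove Theorem 1. Composing the reductions also shows that $\mathbb N$-Sum reduces in polynomial time to its special case in which all supports have size at most two.

## 4. The polynomial-time cases

**Theorem 5** ([HL]). *For $X\in\{\mathbb Z,\mathbb Q,\mathbb Q_+\}$, the problem $X$-Sum is decidable in polynomial time.*

The only external facts we use are that linear programming, and solvability of finite systems of linear equations over $\mathbb Z$ or $\mathbb Q$, are in polynomial time [S].

### 4.1 The cases $\mathbb Z$ and $\mathbb Q$

This is the argument of [HL], which follows [HLT]. We include it for completeness.

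Let $M$ be the $X$-span of the letters occurring in $W$. Write $\operatorname{tot}$ for the sum of the letters of a word, or of the values of a data vector. We claim that $t$ is an $X$-sum if and only if

1. every value of $t$ lies in $M$, and
2. $\operatorname{tot}(t)$ lies in the $X$-span of $\{\operatorname{tot}(w):w\in W\}$.

These conditions are finite linear systems, and they are clearly necessary.

For sufficiency, fix an occurrence of a letter $a$ in a word of $W$, and fix $\alpha<\beta$. Place the earlier letters below $\alpha$ and the later letters above $\beta$. Putting $a$ at $\alpha$ or at $\beta$ gives two copies with difference $a[\alpha]-a[\beta]$. By linearity, $a[\alpha]-a[\beta]$ is an $X$-sum for all $a\in M$ and all $\alpha,\beta$.

Hence $v-\operatorname{tot}(v)[0]$ is an $X$-sum for every data vector $v$ with values in $M$. Taking $v$ to be a copy of $w\in W$ shows that $\operatorname{tot}(w)[0]$ is an $X$-sum. By condition 2, so is $\operatorname{tot}(t)[0]$. By condition 1 we may take $v=t$, and so $t$ is an $X$-sum. ∎

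### 4.2 The case $\mathbb Q_+$

Let $P$ be the disjoint union of the sets of positions of the words in $W$, and let $m=|P|$. Write $a_p$ for the letter at position $p$, and $p'$ for the next position in the same word, if there is one.

Let $t_1\cdots t_n$ be the word of $t$. For $L\in\mathbb N$, consider the padded word

$$0^L\,t_1\,0^L\cdots t_n\,0^L .$$

Let $\ell$ be its length, and call its $n+1$ blocks $0^L$ *gaps*. Our unknowns are *columns* $x_1,\dots,x_\ell\in\mathbb Q_+^P$. The entry $x_j(p)$ represents the weight with which position $p$ is placed at the $j$-th data value. For nonfinal $p$ and $0\le j\le \ell$, put

$$\sigma_j(p)=\sum_{i\le j}\bigl(x_i(p)-x_i(p')\bigr).$$

An *exact $L$-solution* satisfies the following for all $1\le j\le\ell$ and all nonfinal $p$:

- **(a)** $\sum_{q\in P}x_j(q)\,a_q$ is the $j$-th letter of the padded word;
- **(b)** $\sigma_j(p)\ge0$ and $\sigma_\ell(p)=0$;
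- **(c)** $x_j(p')\le\sigma_{j-1}(p)$, or equivalently $x_j(p)\le\sigma_j(p)$.

A *relaxed $L$-solution* is defined in the same way, except that for columns in gaps, (c) is replaced by

- **(c′)** $x_j(p')>0\Rightarrow\sigma_{j-1}(p)>0$, and $x_j(p)>0\Rightarrow\sigma_j(p)>0$.

Inserting or deleting a zero column in a gap, together with its zero letter, preserves all these conditions.

**Lemma 6.** *The following are equivalent:*

1. *$t$ is a $\mathbb Q_+$-sum;*
2. *there is an exact $L$-solution for some $L$;*
3. *there is a relaxed $2m$-solution.*

The equivalence of 1 and 2 is a form of the histogram lemma of [HL]. The step from 3 to 2 is the usual small-steps argument for continuous Petri nets [FH]. The new step is from 2 to 3.

*Proof.* (1 ⇒ 2) Choose data $\gamma_1<\dots<\gamma_\ell$ that include the support of $t$ and all data used in the sum. Add unused data so that each of the $n+1$ intervals complementary to the support of $t$ contains the same number $L$ of them.

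Let $x_j(p)$ be the total coefficient of the copies that place $p$ at $\gamma_j$. Then $\sigma_j(p)$ is the total coefficient of the copies that place $p$ at or below $\gamma_j$ and $p'$ above $\gamma_j$. Conditions (a)–(c) follow.

(2 ⇒ 1) Choose $\gamma_1<\dots<\gamma_\ell$ so that the padded word, placed at these data, is $t$. Let $K$ be a common denominator of the solution. Let $D_p$ be the multiset containing each $\gamma_j$ with multiplicity $Kx_j(p)$.

By (b), $|D_p|=|D_{p'}|$. Condition (c) says that $\sum_{i\le j}x_i(p')\le\sum_{i<j}x_i(p)$. So the $r$-th smallest element of $D_p$ is strictly below the $r$-th smallest element of $D_{p'}$. For each word and each $r$, these $r$-th smallest elements therefore define a copy of the word. By (a), all these copies sum to $Kt$.

(2 ⇒ 3) We may assume $L\ge1$. For each $r=0,\dots,L-1$, insert $r$ zero columns at the start of every gap and $L-1-r$ at its end. This gives $L$ exact $(2L-1)$-solutions. Their average is also exact, since (a)–(c) are linear constraints. If a gap originally had columns $y_1,\dots,y_L$, then its columns in the average are $1/L$ times

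$$y_1,\quad y_1+y_2,\quad\dots,\quad y_1+\dots+y_L,\quad y_2+\dots+y_L,\quad\dots,\quad y_L .$$

The supports of these columns are subsets of $P$ that first grow and then shrink. So the nonzero columns of each gap form at most $2m$ consecutive stretches of constant support.

Replace each stretch by its sum. This preserves (a). It also leaves $\sigma$ unchanged at the remaining boundaries between columns, so it preserves (b), and (c) outside the gaps. A merged column has the same support as the first and last columns of its stretch, so (c) for those two columns gives (c′). Finally, insert or delete zero columns so that every gap has length $2m$.

(3 ⇒ 2) Replace every gap column $x_j$ by $N$ columns equal to $x_j/N$. Condition (a) persists. The new values of $\sigma$ interpolate linearly between the old ones, so (b) persists too.

Along these $N$ columns, the slack in (c) is an affine function of the index. It therefore suffices to check the first and the last, where (c) reads, in the original indexing,

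$$x_j(p')/N\le\sigma_{j-1}(p)\qquad\text{and}\qquad x_j(p)/N\le\sigma_j(p).$$

By (b) and (c′), all these inequalities hold for large $N$. ∎

It remains to decide condition 3, which we do by the standard maximal-support method [FH, BH]. We have a rational polyhedron $C$, described in polynomial size, and polynomially many implications $y>0\Rightarrow z>0$. Here $y$ and $z$ are linear forms that are nonnegative on $C$.

While some implication has $z$ identically zero on $C$, delete it and add the constraint $y=0$ to $C$. This preserves the set of solutions. Each test is a linear program, and each round deletes an implication, so the loop takes polynomial time.

If the final $C$ is empty, reject. Otherwise accept. To see that acceptance is correct, take one rational point of $C$ and, for each remaining implication, a rational point of $C$ at which its $z$ is positive. The average of these points lies in $C$ and satisfies every remaining implication. This proves Theorem 5. ∎
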